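\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}
\title{A better exponent for perfect matchings in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cubic bridgeless graph on $n$ vertices has at least
$\exp(n/140)>2^{n/98}$ perfect matchings. This improves the bound
$2^{n/3656}$ of Esperet, Kardo\v{s}, King, Kr\'al' and Norine. When the
cyclic edge-connectivity tends to infinity we obtain
$(4/3-o(1))^{n/2}$, and here the base is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Write $m(G)$ for the number of perfect matchings of a graph $G$, and
$m_e(G)$ for the number of those that contain the edge $e$. Lov\'asz and
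Plummer \cite{LP} conjectured that there is an $\epsilon>0$ such that
$m(G)\ge 2^{\epsilon n}$ for all cubic bridgeless graphs $G$ on $n$
vertices. For bipartite graphs Voorhoeve \cite{Voo} found the optimal rate
$(4/3)^{n/2}$, and Schrijver \cite{Sch} generalized this to every degree.
The planar case is due to Chudnovsky and Seymour \cite{CS}. Esperet,
Kardo\v{s}, King, Kr\'al' and Norine \cite{EKKKN} proved the full
conjecture, with $\epsilon=1/3656$.

To our knowledge this constant has since been improved only for special
classes. Cygan, Pilipczuk and \v{S}krekovski \cite{CPS} obtained
$\epsilon=1/60$ for Klee-graphs, which arise from $K_4$ by repeatedly
replacing a vertex with a triangle. They also constructed Klee-graphs with
only $O(2^{n/17.285})$ perfect matchings. Recent progress concerns
$r$-regular graphs whose odd cuts have at least $r$ edges. Abdi,
Cornu\'ejols, Dadush and Dalirrooyfard \cite{ACDD} gave exponential bounds
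for $r\ge4$, and an entropy inequality in a preprint of OpenAI \cite{OAI}
gives $(r/\mathrm{e}^2)^{n/2}$. Neither bound helps when $r=3$.

We enlarge the exponent of \cite{EKKKN} by a factor of more than $37$.

\begin{thm}\label{t:main}
If $G$ is a cubic bridgeless graph on $n$ vertices, then
$m(G)\ge\exp(n/140)>2^{n/98}$.
\end{thm}

A single edge may lie in only one perfect matching of a large graph
\cite[Figure~1]{EKKKN}. The three edges at a vertex, however, cannot all lie
in few, and this stronger statement is the one we prove.

\begin{thm}\label{t:root}
Let $G$ be a connected cubic bridgeless graph on $n$ vertices, and let
$e_1,e_2,e_3$ be the edges at some vertex. Then
$$\bigl(m_{e_1}(G)\,m_{e_2}(G)\,m_{e_3}(G)\bigr)^{1/3}\ge\exp\bigl((n-4)/140\bigr).$$
\end{thm}

Theorem~\ref{t:main} follows. For connected $G$, the inequality between
arithmetic and geometric means gives
$m(G)\ge3\exp((n-4)/140)\ge\exp(n/140)$, and $m$ is multiplicative over
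components.

We do not determine the best exponent: ours is about $5.6$ times smaller than
the upper bound of \cite{CPS}. We do reach the optimal rate for graphs of
large cyclic edge-connectivity (Theorem~\ref{t:cyclic}).

The main tool is a lower bound on the entropy of a random perfect matching
with prescribed edge probabilities. Its proof adapts an argument of
\cite{OAI}, which compares the trace of a Hessian with the dimension of a
face of the perfect matching polytope. In cubic graphs that argument is
defeated by tight odd cuts. We therefore confine the probabilities to a box
in which the odd-cut constraints hold automatically, and we construct a
potential that vanishes on the walls of the box. The principle that a $0/1$
polytope containing a large box has many vertices also underlies
\cite{ACDD}, and the threshold $1/5$ for edge probabilities appears in
\cite{KKN}. From \cite{CS,EKKKN} we take the decomposition along small cuts,
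and from \cite{EKKKN} the averaging over distributions that give each edge
probability $1/3$. Counts like those of Section~\ref{s:links} were used for
Klee-graphs in \cite{EKSS,CPS}.

\subsection{Definitions and notation}

Graphs may have parallel edges and have no loops. Logarithms are natural, and
$\Ent$ denotes entropy. We identify a set of edges with its characteristic
vector. The \emph{cut} $\delta(X)$ consists of the edges leaving the vertex
set $X$, and $x(A)=\sum_{e\in A}x_e$. In a cubic graph $|\delta(X)|$ and
$|X|$ have the same parity. A graph is \emph{cyclically $k$-edge-connected}
if every cut with a cycle on both sides has at least $k$ edges. For a cubic
graph and $k=4$, this means that every cut with two nonempty sides and at
most three edges has a single vertex as a side.

We use Edmonds' theorem \cite{Edm}: a vector $x\ge0$ is a convex combination
of perfect matchings if and only if $x(\delta(w))=1$ for all vertices $w$ and
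$x(\delta(S))\ge1$ for all vertex sets $S$ of odd size. Applied to the
constant vector $1/3$, it shows that $m_e(G)\ge1$ for every edge of a cubic
bridgeless graph. We also need the following consequence of a theorem of
Kotzig; see \cite[Lemma~22 of the arXiv version]{EKKKN}.

\begin{lem}\label{l:two}
If $H$ is a cyclically $4$-edge-connected cubic graph and $|V(H)|\ge6$, then
$m_e(H)\ge2$ for all $e\in E(H)$.
\end{lem}

A \emph{rooted graph} $(G,v)$ is a connected cubic bridgeless graph $G$ with
a chosen vertex $v$. Its \emph{size} is $|V(G)|-1$, and we put
$$\pi(G,v):=\tfrac13\sum_{e\in\delta(v)}\log m_e(G).$$
It is \emph{light} if $G$ is $K_4$ or the cubic graph on two vertices, and
\emph{heavy} otherwise. Light rooted graphs have $\pi=0$ and size at most
$3$.

\subsection{Constants}

Let
$$\alpha:=\tfrac1{140},\qquad
\gamma:=6\log2-5\log3+\tfrac9{10}\log5-\tfrac1{10}=0.014315\ldots.$$
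We will need these numerical inequalities:
\begin{gather}
2\alpha\le\gamma,\qquad \tfrac{11}3\alpha\le\tfrac{16}{225},\label{e:c1}\\
32\alpha\le\tfrac13\log2,\qquad 36\alpha\le\tfrac13\log4,\qquad
16\alpha\le\tfrac13\log\tfrac{1+\sqrt5}2,\label{e:c2}\\
12\alpha\le0.12,\qquad 27\alpha\le0.2.\label{e:c3}
\end{gather}

\section{The proof of Theorem~\ref{t:root}}

We argue by induction, removing at each step the piece of the graph that
contains the root. This section deals with $2$-edge-cuts and with pieces
isomorphic to $K_4$. All other pieces are covered by Lemma~\ref{l:core},
whose proof occupies Sections~\ref{s:entropy} and~\ref{s:core}.

\subsection{Reducing on small edge-cuts}

\begin{lem}\label{l:2cut}
Let $(G,v)$ have size $s$, and suppose that an edge at $v$ lies in a
$2$-edge-cut. Then there are rooted graphs $(G_1,v)$ and $(G_2,w)$, with
sizes adding up to $s-1$, such that
$$\pi(G,v)\ge\pi(G_1,v)+\pi(G_2,w)+\tfrac13\log4.$$
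\end{lem}

\begin{proof}
The two edges of the cut have no common end, since $G$ is bridgeless. Delete
them, and on each side join their two ends by a new edge. This gives
connected cubic bridgeless graphs $G_1\ni v$ and $G_2$. Let $w$ be an end of
the new edge of $G_2$. Let $q$ be the number of perfect matchings of $G_2$
containing that edge, and let $a,b$ be the numbers for the other two edges at
$w$.

A perfect matching of $G$ contains both edges of the cut or neither. So in
passing from $G_1$ to $G$, one of the three counts at $v$ is multiplied by
$q$ and the other two by $a+b$. Finally, $q(a+b)^2\ge4qab$.
\end{proof}

A \emph{split} of $(G,v)$ is a partition of $V(G)\setminus\{v\}$ into at
least two sets $X_1,\dots,X_k$, each with $|\delta(X_i)|=3$. Its \emph{hub}
is obtained from $G$ by shrinking every $X_i$ to a vertex. Its \emph{branch}
$(G_i,v_i)$ is obtained by shrinking $V(G)\setminus X_i$ to a vertex $v_i$.
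Edges inside a shrunk set are deleted. The cuts of these graphs are cuts of
$G$, so all of them are connected, cubic and bridgeless. The sizes of the
branches add up to the size of $(G,v)$. A branch is light exactly when $X_i$
is a single vertex or induces a triangle.

\begin{lem}\label{l:hub}
If $|V(G)|\ge4$ and no edge at $v$ lies in a $2$-edge-cut, then $(G,v)$ has a
split whose hub is $K_4$ or a cyclically $4$-edge-connected graph on at least
six vertices.
\end{lem}

\begin{proof}
The partition into singletons is a split. Choose a split with the fewest
parts, and let $H$ be its hub. No set $S\subseteq V(H)\setminus\{v\}$ with
$1<|S|<|V(H)|-1$ has $|\delta(S)|=3$, since we could merge the parts in $S$.

Suppose that $S\subseteq V(H)\setminus\{v\}$ has $|\delta(S)|=2$. The two
edges of $\delta(S)$ have distinct ends $w,w'$ outside $S$, and neither is
$v$. Then $S\cup\{w\}$ is a set of the kind just excluded. Hence $H$ is
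cyclically $4$-edge-connected. It has at least four vertices, and with
exactly four it is $K_4$.
\end{proof}

\subsection{Hubs on four vertices}\label{s:links}

Let $d(G,v)$ be the number of edge sets that contain $\delta(v)$ and cover
every vertex other than $v$ exactly once. Thus $d=1$ for $K_4$ and $d=0$ for
the graph on two vertices.

Consider a split with hub $K_4$. Let $e_i$ be the edge between $v$ and $X_i$,
and $e_{ij}$ the edge between $X_i$ and $X_j$. Put $a_i=m_{e_i}(G_i)$,
$b_{ij}=m_{e_{ij}}(G_i)$ and $d_i=d(G_i,v_i)$. Let $\{i,j,k\}=\{1,2,3\}$. A
perfect matching has one or three edges in the cut around each part. If it
contains $e_i$, then among $e_{12},e_{13},e_{23}$ it therefore contains
either just $e_{jk}$, or just $e_{ij}$ and $e_{ik}$. Consequently
\begin{equation}\label{e:k4}
m_{e_i}(G)=a_ib_{jk}b_{kj}+d_ib_{ji}b_{ki}.
\end{equation}
Keeping only the first terms gives
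\begin{equation}\label{e:super}
\pi(G,v)\ge\pi(G_1,v_1)+\pi(G_2,v_2)+\pi(G_3,v_3).
\end{equation}
Clearly also $d(G,v)\ge a_1a_2a_3$. If the second and third branches are
light, then
\begin{equation}\label{e:light}
\begin{gathered}
m_{e_1}(G)=a_1+d_1,\qquad d(G,v)\ge a_1,\\
m_{e_2}(G)=b_{13}+d_2b_{12},\qquad m_{e_3}(G)=b_{12}+d_3b_{13}.
\end{gathered}
\end{equation}

We call $(G,v)$ a \emph{link over} $(G_1,v_1)$ if it has a split with hub
$K_4$ in which $(G_1,v_1)$ is the only heavy branch and at most one part is a
triangle. The two sizes then differ by at most $4$. One link may increase
$\pi$ by very little, but four in succession cannot.

\begin{lem}\label{l:links}
If $(G^j,v^j)$ is a link over $(G^{j-1},v^{j-1})$ for $j=1,\dots,4$, then
$\pi(G^4,v^4)\ge\pi(G^0,v^0)+16\alpha$.
\end{lem}

\begin{proof}
By \eqref{e:light} we can list the three counts at each root so that no
coordinate decreases as $j$ grows. In step $j$ one coordinate grows from some
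value $o_j$ to $o_j+d(G^{j-1},v^{j-1})$, and $d(G^j,v^j)\ge o_j$. So each
step $l\ge2$ multiplies the product of the coordinates by at least
$1+o_{l-1}/o_l$.

Let $\Lambda$ be the factor by which this product grows over all four steps.
Two steps $j<k$ use the same coordinate, and then $o_k/o_j\le\Lambda$. Hence
$$\Lambda\ge\prod_{l=j+1}^k\Bigl(1+\frac{o_{l-1}}{o_l}\Bigr)
\ge1+\frac{o_j}{o_k}\ge1+\frac1\Lambda .$$
It follows that $\Lambda\ge(1+\sqrt5)/2$, and \eqref{e:c2} applies.
\end{proof}

\subsection{Proving Theorem~\ref{t:root}}

The remaining hubs are handled by our main lemma.

\begin{lem}\label{l:core}
Suppose that $(G,v)$ has a split whose hub is cyclically $4$-edge-connected
and has at least six vertices. Let $\ell$ be the total size of the light
branches. Then
$$\pi(G,v)\ge\sum_i\pi(G_i,v_i)+\alpha(\ell+12).$$
If all branches are light, then $\pi(G,v)\ge\alpha(\ell+27)$.
\end{lem}

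\begin{proof}[Proof of Theorem~\ref{t:root}]
We show by induction on the size $s$ that every heavy rooted graph satisfies
$$\pi(G,v)\ge\begin{cases}
\alpha(s+15)&\text{if it is a link,}\\
\alpha(s+27)&\text{otherwise.}\end{cases}$$
This gives $\pi(G,v)\ge\alpha(s-3)$ for all rooted graphs, light or heavy,
which is the theorem.

Suppose first that $(G,v)$ is a link. Pass repeatedly to the heavy rooted
graph over which the current one is a link. If we meet a non-link within
three steps, then \eqref{e:super} and induction give
$\pi(G,v)\ge\alpha(s-12+27)$. Otherwise Lemma~\ref{l:links} and induction
give $\pi(G,v)\ge\alpha(s-16+15)+16\alpha$. Both bounds equal $\alpha(s+15)$.

Now suppose that $(G,v)$ is not a link. If an edge at $v$ lies in a
$2$-edge-cut, then Lemma~\ref{l:2cut} and \eqref{e:c2} give
$\pi(G,v)\ge\alpha(s-1-6+36)$, which suffices. Otherwise take the split from
Lemma~\ref{l:hub}. If its hub has at least six vertices, apply
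Lemma~\ref{l:core}: either all branches are light, or a heavy branch supplies
the missing $15\alpha$. If the hub is $K_4$, there are three cases.
\begin{itemize}
\item Two branches are heavy. By \eqref{e:super},
$\pi(G,v)\ge\alpha(s+15+15-3)$.
\item Two parts, say $X_2$ and $X_3$, are triangles. Since
$(b_{12}+b_{13})^2\ge4b_{12}b_{13}$, \eqref{e:light} and \eqref{e:c2} give
$$\pi(G,v)\ge\pi(G_1,v_1)+\tfrac13\log4\ge\alpha(s-6-3+36).$$
\item Neither of these holds. As $(G,v)$ is heavy and is not a link, one part
is a triangle and the others are single vertices. Then $s=5$, the counts at
$v$ are $2,1,1$, and $\pi(G,v)=\frac13\log2\ge32\alpha$.\qedhere
\end{itemize}
\end{proof}

\section{Entropy in a box}\label{s:entropy}

Fix $0<\theta<1/3$ and let $I=[\theta,1-2\theta]$. A \emph{profile} is a
twice continuously differentiable function $f$ on $I$ with the following
properties, where $\psi=-f''$:
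\begin{itemize}
\item[(P1)] $f(1-\theta-t)=-f(t)$ for all $t\in I$;
\item[(P2)] $t\psi(t)\le\frac12$ for all $t\in I$;
\item[(P3)] $\sum_{i=1}^3t_i(1-t_i)\psi(t_i)\le\frac12$ whenever
$t_1,t_2,t_3\in I$ have sum $1$.
\end{itemize}
Its \emph{value} is $3f(1/3)-f(\theta)$.

\begin{lem}\label{l:profile}
For $\theta=1/5$ there is a profile of value $\gamma$.
\end{lem}

\begin{proof}
For $\frac15\le t\le\frac25$ put
$$\psi(t)=\min\Bigl\{\frac1{2t},\ \frac{1-5t/2}{t(1-t)}\Bigr\},\qquad
f(t)=-\int_t^{2/5}(r-t)\psi(r)\,dr,$$
and extend $f$ by (P1). The first term of the minimum applies for
$t\le\frac14$ and the second for $t\ge\frac14$. Since $\psi(\frac25)=0$, the
function $f$ is twice continuously differentiable. Property (P2) is clear.

For (P3) it suffices to show that $t(1-t)\psi(t)\le1-5t/2$ on $I$. For
$t\le\frac25$ this holds by definition. For such $t$ we also have
$\psi(t)\ge\frac{25}6(1-5t/2)$, because $t(1-t)\le\frac6{25}$ and
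$t(1-5t/2)\le\frac1{10}$. At the point $t'=\frac45-t$ we have
$t'(1-t')\ge\frac6{25}$, and so
$$t'(1-t')\psi(t')\le-\tfrac6{25}\psi(t)\le-(1-5t/2)=1-5t'/2 .$$

The value of $f$ is
$\int_{1/5}^{1/3}(r-\frac15)\psi(r)\,dr+\int_{1/3}^{2/5}(\frac45-2r)\psi(r)\,dr$.
The intervals $[\frac15,\frac14]$, $[\frac14,\frac13]$ and
$[\frac13,\frac25]$ contribute
$$\tfrac1{40}-\tfrac1{10}\log\tfrac54,\qquad
\tfrac5{24}-\tfrac15\log\tfrac43-\tfrac65\log\tfrac98,\qquad
\tfrac45\log\tfrac65+\tfrac95\log\tfrac{10}9-\tfrac13,$$
and these add up to $\gamma$.
\end{proof}

Let $F$ be a graph and let $W\subseteq V(F)$. Assume that the vertices
outside $W$, which we call \emph{ordinary}, have degree three. Let $\Omega$
be a family of edge sets of $F$, each having exactly one edge at every
ordinary vertex. For $x\in\conv\Omega$, let $h(x)$ be the largest entropy of
a distribution on $\Omega$ with mean $x$. Given a profile $f$, define
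$$R=\{x\in I^{E(F)}:\ x(\delta(w))=1\text{ for every ordinary }w\},$$
$$\Phi(x)=\sum_{w\notin W}\Bigl(\sum_{e\in\delta(w)}f(x_e)-f(\theta)\Bigr)
+\sum_{w\in W}\sum_{e\in\delta(w)}(x_e-\theta)(1-2\theta-x_e).$$
An edge $e$ is \emph{loose} at $x\in R$ if $\theta<x_e<1-2\theta$.

\begin{lem}\label{l:entropy}
Suppose that $R\subseteq\conv\Omega$. Then $R$ has an extreme point $x^*$
such that
$$h(x)\ge\Phi(x)+h(x^*)\qquad\text{for all }x\in R.$$
The loose edges at $x^*$ form vertex-disjoint odd cycles of ordinary
vertices.
\end{lem}

\begin{proof}
We begin by counting dimensions. Let $x\in R$. No ordinary vertex meets
exactly one loose edge, because one of its edges has value $1-2\theta$
precisely when the other two have value $\theta$. Let $n_j$ be the number of
ordinary vertices meeting $j$ loose edges, and let $b$ be the number of
incidences between $W$ and loose edges. Let $U$ be the space of vectors $u$
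supported on loose edges with $u(\delta(w))=0$ for all ordinary $w$. These
are the directions in which $x$ can move both ways inside $R$. There are
$(2n_2+3n_3+b)/2$ loose edges and $n_2+n_3$ equations, so
\begin{equation}\label{e:dim}
D:=\dim U\ge(n_3+b)/2 .
\end{equation}

If $x$ is extreme, then $D=0$, and so $n_3=b=0$. The loose edges then form
disjoint cycles of ordinary vertices. These are odd, as an even one would
give a nonzero vector in $U$. Moreover every ordinary vertex meets an edge of
value $\theta$, so $\Phi(x)=0$ by (P1).

It now suffices to show, for each $0<\varepsilon<1$, that
$h-(1-\varepsilon)\Phi$ attains its minimum over $R$ at an extreme point. We
can then let $\varepsilon\to0$ and choose for $x^*$ an extreme point
minimizing $h$. A minimizer $x$ exists, because $h$ is concave on a polytope
and hence lower semicontinuous \cite[Theorem~10.2]{Roc}. We must show that
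$D=0$ at $x$.

Consider the smallest face of $\conv\Omega$ that contains $x$. Let $\Omega'$
be the set of members of $\Omega$ in this face, and let $L$ be its space of
directions. Note that $U\subseteq L$. On the relative interior of the face,
$-h$ is the Legendre transform of the function
$\omega\mapsto\log\sum_{J\in\Omega'}\exp\langle\omega,J\rangle$, which is
smooth and strictly convex on $L$; see \cite[Chapter~3]{WJ}. Thus $h$ is
smooth there, and its second derivative at $x$ along $u\in L$ is
$-u^{\top}\Sigma^{-1}u$. Here $\Sigma$ is the covariance matrix of the
maximum-entropy distribution with mean $x$. It has image $L$, and the inverse
is taken on $L$.

Choose a basis $u_1,\dots,u_D$ of $U$ that is orthonormal for the form
$\Sigma^{-1}$, and set $C=\sum_ju_ju_j^{\top}$. Extending it to an
orthonormal basis of $L$ would turn this sum into $\Sigma$, so
$0\preceq C\preceq\Sigma$ in the positive semidefinite order. At the
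minimizer, the second derivative of $h-(1-\varepsilon)\Phi$ along each $u_j$
is nonnegative. Summing over $j$ gives
\begin{equation}\label{e:trace}
D\le(1-\varepsilon)\Bigl(\sum_{w\notin W}\sum_{e\in\delta(w)}\psi(x_e)C_{ee}
+\sum_{w\in W}\sum_{e\in\delta(w)}2C_{ee}\Bigr).
\end{equation}

We bound the terms in the bracket. Always $C_{ee}\le\Sigma_{ee}\le\frac14$,
and $C_{ee}=0$ unless $e$ is loose. So the vertices of $W$ contribute at most
$b/2$. If an ordinary vertex meets exactly two loose edges $e,e'$, then
$C_{ee}=C_{e'e'}$ and $x_e+x_{e'}=1-\theta$. By (P1) its contribution is $0$.

Finally, let an ordinary vertex $w$ meet three loose edges, with values
$t=(t_1,t_2,t_3)$. Let $C_w$ and $\Sigma_w$ be the corresponding principal
submatrices, and let $\Delta=\diag(\sqrt{t_i})$. Exactly one of the three
edges is chosen, so $\Sigma_w=\diag(t)-tt^{\top}$. Hence
$P=\Delta^{-1}\Sigma_w\Delta^{-1}$ is an orthogonal projection of rank two,
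with $P_{ii}=1-t_i$. Put
$$A=P\diag\bigl(t_i\psi(t_i)\bigr)P,\qquad B=\Delta^{-1}C_w\Delta^{-1}.$$
Then $0\preceq B\preceq P$, and in particular $B=PBP$. The contribution of
$w$ is therefore $\tr(AB)$, which is at most the sum of the positive
eigenvalues of $A$. Each eigenvalue of $A$ is at most $\frac12$ by (P2). If
two of them are positive, their sum is $\tr A$, which is at most $\frac12$ by
(P3). So $w$ contributes at most $\frac12$.

The bracket in \eqref{e:trace} is thus at most $(n_3+b)/2$. With
\eqref{e:dim} we get $D\le(1-\varepsilon)D$, that is, $D=0$.
\end{proof}

\section{Proof of Lemma~\ref{l:core}}\label{s:core}

Let $H$ be the hub, and let $T$ be the set of its vertices whose part is a
triangle. Choose a maximal matching $K$ in the subgraph induced by $T$, and
let $W$ be the set of vertices that it covers. Let $H^*$ be obtained from $H$
by restoring the triangles at the vertices of $W$. We use the notation of
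Section~\ref{s:entropy} with $\theta=1/5$, the profile of
Lemma~\ref{l:profile}, and
$$F=H-K,\qquad
\Omega=\{M\cap E(F):\ M\text{ a perfect matching of }H^*\}.$$
The root $v$ is ordinary. Let $x^0\in R$ be the constant vector $1/3$.

\begin{lem}\label{l:box}
$R\subseteq\conv\Omega$.
\end{lem}

\begin{proof}
Let $x\in R$. We extend $x$ to $H^*$ and check Edmonds' conditions. Give the
edges of $K$ the value $3/5$. If the edges leaving a restored triangle have
values $t_1,t_2,t_3\in I$, give the side opposite to the $i$th of them the
value $(1+t_i-t_j-t_k)/2\ge0$. The values now add up to $1$ at every vertex,
and any two sides of a restored triangle have total value at least $2/5$. A
cut contains zero or two sides of each triangle, so
$x(\delta(S))\ge|\delta(S)|/5$ for all $S$.

It remains to treat odd sets $S$ with $|\delta(S)|\le3$. If $\delta(S)$
contains no side of a restored triangle, it is the cut around a vertex $w$ of
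$H$. Its value is $1$ if $w\notin W$, and at least $\frac35+\frac15+\frac15$
if $w\in W$. Otherwise $\delta(S)$ contains two such sides, with a common end
$z$. Then $\delta(S)\triangle\delta(z)$ is a cut of $H$ with at most two
edges, so it is empty. Hence $x(\delta(S))=x(\delta(z))=1$.
\end{proof}

Put $\sigma=h(x^0)-\log3$. This is the entropy that remains, under the best
distribution with mean $x^0$, once the edge at the root has been revealed.

\begin{lem}\label{l:surplus}
We have $\sigma\ge\Phi(x^0)+0.12$. If $\Phi(x^0)\ge0.47$, then
$\sigma\ge\Phi(x^0)+0.2$.
\end{lem}

\begin{proof}
Let $x^*$ be the point given by Lemma~\ref{l:entropy}, and let
$\rho=h(x^*)-\log3$. Then $\sigma\ge\Phi(x^0)+\rho$. We will prove that
\begin{equation}\label{e:rho}
\rho\ge0.12\qquad\text{and}\qquad\rho\ge\min\{0.2,\ 0.6\sigma-0.149\}.
\end{equation}
This suffices: if $\Phi(x^0)\ge0.47$, the first inequality gives
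$\sigma\ge0.59$, and then the second gives $\rho\ge0.2$.

Suppose that $x^*$ has an odd cycle of loose edges. All other edges meeting
this cycle have value $1/5$, and each member of $\Omega$ contains one of
them. In a distribution with mean $x^*$ all probabilities are then at most
$1/5$. So $\rho\ge\log(5/3)$, and \eqref{e:rho} holds.

Otherwise every coordinate of $x^*$ is $1/5$ or $3/5$. Thus
$x^*=\frac25Y+\frac35x^0$ for some set $Y\subseteq E(F)$, which has a unique
edge $e_0$ at $v$. Let $\bJ$ be any random member of $\Omega$ with mean
$x^*$. Its edge at $v$ has entropy
$\Ent(\frac35,\frac15,\frac15)>\log3-0.149$, so
\begin{equation}\label{e:cond}
\rho\ge\Ent\bigl(\bJ\mid\bJ\cap\delta(v)\bigr)-0.149
\ge0.6\Ent(\bJ\mid e_0\in\bJ)-0.149 .
\end{equation}
A set $J\ne Y$ contains an edge of value $1/5$ or misses an edge of value
$3/5$, so $\Pr[\bJ=J]\le2/5$. Recall also that if $p\ge\frac12$, a
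distribution whose probabilities are all at most $p$ has entropy at least
$\Ent(p,1-p)$.

If $Y\notin\Omega$, then all probabilities conditional on $e_0\in\bJ$ are at
most $2/3$. Since $\Ent(\frac23,\frac13)>0.63$, \eqref{e:cond} gives
$\rho\ge0.2$.

Assume now that $Y\in\Omega$. We make two choices of $\bJ$. First, let $\bJ$
be $Y$ with probability $2/5$, and otherwise draw it from the maximum-entropy
distribution with mean $x^0$. Revealing which alternative occurred cannot
increase the entropy, so $\Ent(\bJ\mid\bJ\cap\delta(v))\ge0.6\sigma$. This
proves the second inequality in \eqref{e:rho}.

For the second choice, note that a perfect matching of $H$ extends to $H^*$
and is determined by its edges outside $K$. By Lemma~\ref{l:two} there is
therefore a set $J'\in\Omega$ with $e_0\in J'$ and $J'\ne Y$. The vector
$z=\frac65x^0-\frac15J'$ lies in $R$ and has $z_{e_0}=\frac15$. Moreover
$$x^*=\tfrac25Y+\tfrac1{10}J'+\tfrac12z .$$
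Draw $\bJ$ according to this mixture, using any distribution with mean $z$.
Then $\Pr[\bJ=Y]\le\frac25+\frac12z_{e_0}=\frac12$, so all probabilities
conditional on $e_0\in\bJ$ are at most $5/6$. Since
$\Ent(\frac56,\frac16)>0.45$, \eqref{e:cond} gives $\rho\ge0.12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:core}]
We first compare $\Phi(x^0)$ with $\ell$. Let $N$ be the number of ordinary
vertices, and let $T_0=T\setminus W$. By the maximality of $K$, the set $T_0$
is independent. Counting the edges that leave it gives
$3|T_0|\le3(N-|T_0|)+2|W|$, and therefore
$$\ell\le N+2|T_0|+3|W|\le2N+\tfrac{11}3|W| .$$
Each vertex of $W$ has degree two in $F$, so by \eqref{e:c1},
\begin{equation}\label{e:phi}
\Phi(x^0)=\gamma N+\tfrac{16}{225}|W|\ge\alpha\ell .
\end{equation}

Next we count matchings of $G$. Call a part ordinary if it was shrunk to an
ordinary vertex. For $J\in\Omega$ and an ordinary part $X_i$, let $e_i(J)$ be
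the edge of $J$ in $\delta(X_i)$. Set $\mu(J)=\prod_i m_{e_i(J)}(G_i)$, the
product being over the ordinary parts. At least $\mu(J)$ perfect matchings of
$G$ meet $E(F)$ exactly in $J$. Let $\bJ$ have mean $x^0$ and entropy
$h(x^0)$. For each $e\in\delta(v)$, Jensen's inequality gives
$$\log m_e(G)\ge\log\sum_{J\ni e}\mu(J)
\ge\Ent(\bJ\mid e\in\bJ)+\mathbb{E}[\log\mu(\bJ)\mid e\in\bJ].$$
Average this over the three edges at $v$. Each $e_i(\bJ)$ is uniform on
$\delta(X_i)$, and the branches at $W$ have $\pi=0$, so we obtain
$$\pi(G,v)\ge\sigma+\sum_i\pi(G_i,v_i).$$
The first assertion now follows from Lemma~\ref{l:surplus}, \eqref{e:phi} and
\eqref{e:c3}. So does the second when $\Phi(x^0)\ge0.47$. If
$\Phi(x^0)<0.47$, then $\alpha(\ell+27)<0.67<\log2$. In that case we use that
every perfect matching of $H$ extends to $G$, so that $\pi(G,v)\ge\log2$ by
Lemma~\ref{l:two}.
\end{proof}

\section{Concluding remarks}

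\subsection{Improving the bound}

Our argument gives up a factor in two places. Triangles cost a factor $2$ in
the exponent, because they may form an independent set containing almost half
the vertices of a hub. A larger loss comes from keeping all probabilities
above $1/5$, which is forced on us by cuts with five edges. Whether the
graphs of \cite{CPS} have the smallest possible growth rate remains open.

\subsection{Graphs of large cyclic edge-connectivity}

Without small cyclic cuts both losses disappear, and Voorhoeve's rate extends
to non-bipartite graphs. Lower bounds for non-bipartite regular graphs under
a spectral expansion hypothesis were given in \cite{ENO}.

\begin{thm}\label{t:cyclic}
Let $k\ge4$, and let $G$ be a cyclically $k$-edge-connected cubic graph on
$n$ vertices. Then $m(G)\ge\exp(n/70)$, and
$$\log m(G)\ge\Bigl(\frac12\log\frac43-O\Bigl(\frac{\log k}k\Bigr)\Bigr)n,$$
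where the implied constant is absolute.
\end{thm}

\begin{proof}
Take $F=G$ and $W=\emptyset$, and let $\Omega$ be the set of perfect
matchings. Let $\theta$ be $1/5$ or $1/k$. Consider $x\in R$ and an odd set
$S$. If one side of $\delta(S)$ induces a forest, then its two color classes
have different sizes, and the degree equations give $x(\delta(S))\ge1$.
Otherwise $|\delta(S)|$ is odd and at least $k$, hence at least $1/\theta$,
and again $x(\delta(S))\ge1$. So $R\subseteq\conv\Omega$. By
Lemma~\ref{l:entropy} at the constant vector $1/3$, the quantity
$\frac1n\log m(G)$ is at least the value of any profile.

Lemma~\ref{l:profile} now gives the first bound. For the second, take
$\theta=1/k$ and
$$f(t)=\tfrac12\bigl((1-\theta-t)\log(1-\theta-t)-t\log t\bigr),\qquad
\psi(t)=\frac1{2t}-\frac1{2(1-\theta-t)} .$$
Properties (P1) and (P2) are immediate, and (P3) follows from
$t(1-t)\psi(t)\le\frac12-t$. The value of this profile is
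$\frac12\log\frac43-O(\theta\log(1/\theta))$.
\end{proof}

The constant $\frac12\log\frac43$ cannot be increased for any $k$. A random
cubic graph on $n$ vertices has $O((4/3)^{n/2})$ perfect matchings in
expectation \cite{BM}, and for fixed $k$ it is cyclically $k$-edge-connected
with probability bounded away from zero as $n\to\infty$ \cite{Wor}.

\end{document}
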